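\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{Constraints for $b$-deformed constellations\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating series of $b$-deformed constellations is a sum of products of Jack polynomials. It depends on a weight function and on two infinite families of variables. Bonzom and Nador obtained its constraints for the cubic models, and Chidambaram, Do\l\k{e}ga and Osuga did so for rational weights when one of the two families is trivial.

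Firstly, we prove the constraints for every weight, with both families free. This settles a conjecture of Chapuy and Do\l\k{e}ga. We also prove a stronger symmetry: the series which records both the degree of the root face and the degree of the root vertex is invariant under duality.

Secondly, we show that the constraints close under commutation in every model. One formula gives all the structure operators, and their order is the smallest possible.

Finally, we decide the term-by-term form of this closure conjectured in Nador's thesis. It holds for vertices of degree one and fails for every higher degree.

\medskip
\noindent\textbf{Keywords:} constellations, $b$-deformation, Jack polynomials, algebra of constraints.
\end{abstract}

\section*{Introduction}

Tutte counted maps by deleting their root edge. On generating series, this operation becomes an infinite family of differential equations, the \emph{Virasoro constraints}. They express that differentiating with respect to the weight of the faces of degree $i$ amounts to rooting the map in such a face. The same reasoning applies to orientable constellations \cite{Fang}, whose constraints have higher order. They appear in matrix models as the $\widetilde W$-constraints \cite{MMM,DMP,Dra}.

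The $b$-deformation replaces Schur functions with Jack polynomials. Chapuy and Do\l\k{e}ga \cite{CD} showed that the deformed series counts constellations on all surfaces, orientable or not, with a weight in $b$. This weight is computed from the root, and it is not preserved by re-rooting or by duality. Tutte's argument therefore breaks down. Chapuy and Do\l\k{e}ga conjectured that its conclusion survives \cite[Eq.~(17)]{CD}, and La Croix had made a related conjecture for maps \cite[Conj.~3.33]{LaC}.

A model is specified by a weight function $G$ and by weights $q_m$ for the vertices of color $0$ and degree $m$. If $G$ has degree $k$ and $q_m=0$ for $m>d$, the model has \emph{order} $kd$. For the quadratic models, the constraints come from the $\beta$-ensembles \cite{AvM}, and the monotone weight was treated in \cite{BCD}. The two cubic models, $(k,d)=(3,1)$ and $(1,3)$, were solved in Nador's thesis \cite{Nad} and in \cite{BN} by a long computation of the commutators of the constraints. The thesis conjectures that these commutators close at every order. Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO} then used $\mathcal W$-algebras to prove constraints for all rational $G$ when $q_m=\delta_{m,1}$. For a linear weight and a single non-zero $q_m$, Ward identities were derived from $\beta$-deformed integrals in \cite{MOP}. To our knowledge, the constraints for general $(G,\qq)$ have remained open, and so has their closure with explicit structure operators.

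We solve both problems, with no restriction on $G$ or on $\qq$.

\paragraph{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:def} recalls the model and the results of \cite{CD} that we use.
\item Section~\ref{sec:constr} proves the constraints and the duality (Theorem~\ref{thm:constr} and Corollary~\ref{cor:root}).
\item Section~\ref{sec:alg} computes the algebra of constraints (Theorem~\ref{thm:alg}) and the exact order of its structure operators (Theorem~\ref{thm:order}). It then decides Conjectures 2 and 3 of \cite{Nad} (Theorem~\ref{thm:conj}). It is independent of Section~\ref{sec:constr}.
\item Section~\ref{sec:weights} passes from polynomial to formal and rational weights.
\item Section~\ref{sec:concl} comments on the results and on the origin of the ideas. One commutator is computed in Appendix~\ref{app}.
\end{itemize}

\section{Constellations and their $b$-deformation}\label{sec:def}

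\subsection{The generating series}

Let $b$ be an indeterminate, $\alpha=1+b$, and $K$ a field containing $\mathbb Q(b)$. Let $F=K[p_1,p_2,\dots]$, graded by $\deg p_i=i$. We set $p_i^*=i\,\partial/\partial p_i$ and define the \emph{currents} by
\[
J_i=\alpha p_i^*,\quad J_{-i}=p_i\quad(i\ge1),\qquad J_0=0,\qquad\text{so that}\quad [J_i,J_j]=\alpha\, i\,\delta_{i+j,0}.
\]
For the scalar product $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$, the adjoint of $J_i$ is $J_{-i}$, and the Jack polynomials $P_\lambda$ form an orthogonal basis of $F$ \cite{Sta}. The reproducing kernel is
\[
\Omega=\sum_\lambda\frac{P_\lambda(\pp)P_\lambda(\qq)}{\langle P_\lambda,P_\lambda\rangle}=\exp\sum_{m\ge1}\frac{p_mq_m}{\alpha m}.
\]
Operators act on $\pp$, and we write $A(\qq)$ for the operator $A$ acting on $\qq$. If $A$ is homogeneous, then $A\Omega=A^\dagger(\qq)\Omega$, and $A\Omega=0$ only if $A=0$.

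The box in row $i$ and column $j$ has content $c(\square)=\alpha(j-1)-(i-1)$. Until Section~\ref{sec:weights}, the weight $G(z)=\sum_s g_sz^s\in K[z]$ is a polynomial. We study the series
\begin{equation}\label{eq:Z}
Z=\sum_\lambda t^{|\lambda|}\,\frac{P_\lambda(\pp)P_\lambda(\qq)}{\langle P_\lambda,P_\lambda\rangle}\prod_{\square\in\lambda}G(c(\square)).
\end{equation}
Let $\widehat G$ be the self-adjoint operator which multiplies $P_\lambda$ by $\prod_{\square\in\lambda}G(c(\square))$. At $t=1$ we have $Z=\widehat G\,\Omega=\widehat G(\qq)\,\Omega$.

\subsection{Evolution equation for constellations}

We write the catalytic variables $y_i$ of \cite{CD,Nad} as powers $y^i$ of a single variable of degree $1$. Their operator $Y_+$ is then multiplication by $y$. Let $V=F[y]$, with scalar product $\langle y^if,y^jg\rangle=\delta_{ij}\langle f,g\rangle$. For $f\in F$, set
\[
\Lambda(y^jf)=\sum_{i\ge0}y^iJ_{i-j}f+bj\,y^jf,\qquad \Theta(y^jf)=J_{-j}f,\qquad X=y\,G(\Lambda).
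\]
The cut-and-join operator $\Lambda$ is self-adjoint and preserves each homogeneous component $V_n$, which has finite dimension. Directly from the definition,
\begin{equation}\label{eq:shift}
\Lambda y=y(\Lambda+b)+\Theta y,\qquad\qquad \Lambda f=\alpha\sum_{i\ge1}y^ip_i^*f\quad(f\in F).
\end{equation}

\begin{definition}
For $i,m\ge1$, the \emph{modes} $M_i^{(m)}$ and the \emph{constraints} $L_i$ are given by
\begin{equation}\label{eq:modes}
X^mf=\alpha\sum_{i\ge1}y^iM^{(m)}_if\quad(f\in F),\qquad\qquad L_i=-p_i^*+\sum_{m\ge1}q_mt^mM_i^{(m)}.
\end{equation}
\end{definition}

For $G=\prod_{c=1}^k(u_c+z)$, these modes are the operators $M_i^{(k,m)}$ of \cite{Nad}.

\begin{theorem}[{Chapuy--Do\l\k{e}ga \cite[Section 5]{CD}}]\label{thm:CD}
For $G=\prod_{c=1}^k(u_c+z)$ and every $m\ge1$,
\[
\alpha m\,\frac{\partial Z}{\partial q_m}=t^m\,\Theta X^mZ .
\]
\end{theorem}

Since $\alpha m\,\partial_{q_m}\Omega=p_m\Omega$, this is the identity
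\begin{equation}\label{eq:CD}
\Theta X^m\widehat G=\widehat G\,p_m\qquad\text{on }F,\quad m\ge1.
\end{equation}
On $F_n$, both sides are homogeneous polynomials of degree $n+m$ in the coefficients of $G$. Hence \eqref{eq:CD} holds for every polynomial $G$. Theorem~\ref{thm:CD} also shows that the coefficients of $Z$ lie in $\mathbb Q[b,\alpha^{-1},g_0,g_1,\dots]$. All the identities below can therefore be specialized to any $b\ne-1$.

\subsection{Rooted constellations}

Let $G=\prod_{c=1}^k(u_c+z)$ and fix a coherent measure of non-orientability in the sense of \cite{CD}. Let $H^{(a,m)}(\pp,\qq)$ be the series of connected rooted $k$-constellations, counted with their $b$-weight, whose root face has degree $a$ and whose root vertex has degree $m$. The variable $t$ marks the size and $u_c$ marks the vertices of color $c$. The variables $p_i$ and $q_i$ mark the \emph{non-root} faces and the \emph{non-root} vertices of color $0$ which have degree $i$.

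The decomposition equation and the main theorem of \cite[Sections 3 and 5]{CD} give
\[
\sum_a y^aH^{(a,m)}=t^m\Big(y\,G\Big(\Lambda+\sum_{i\ge1}y^i\widetilde H^{[i]}\Big)\Big)^m\cdot1,\qquad \widetilde H^{[i]}=\alpha\,p_i^*\ln Z .
\]
Here $\widetilde H^{[i]}$ counts the constellations rooted in a face of degree $i$ with the $b$-weight of their \emph{dual}. The argument of $G$ is the operator $Z^{-1}\Lambda Z$, so that
\begin{equation}\label{eq:H}
H^{(a,m)}=\alpha\,t^m\,Z^{-1}M_a^{(m)}Z .
\end{equation}
We use \eqref{eq:H} only to translate Theorem~\ref{thm:constr} into Corollary~\ref{cor:root}.

\section{Constraints for $b$-deformed constellations}\label{sec:constr}

\subsection{An operator commuting with the cut-and-join operator}

We extend $\widehat G$ to a degree-preserving operator $W$ on $V$ by setting
\[
W(y^mf)=X^m\widehat Gf\qquad(m\ge0,\ f\in F).
\]
This definition and \eqref{eq:CD} give the following identities on $V$:
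\begin{equation}\label{eq:W}
Wy=y\,G(\Lambda)W,\qquad\qquad \Theta Wy=\widehat G\,\Theta y .
\end{equation}
In particular $W$ preserves both $F$ and $yV$.

\begin{proposition}\label{prop:W}
The operator $W$ is self-adjoint and commutes with $\Lambda$.
\end{proposition}

\begin{proof}
We prove the two claims together, by induction on the degree. On $V_0$ we have $W=1$ and $\Lambda=0$. Assume that they hold on $V_{n-1}$. The decomposition $V_n=F_n\oplus yV_{n-1}$ is orthogonal, and multiplication by $y$ is an isometry.

On $F_n$, the operator $W=\widehat G$ is self-adjoint. On $yV_{n-1}$, it is the transport by $y$ of $G(\Lambda)W|_{V_{n-1}}$, which is a product of two commuting self-adjoint operators. Hence $W$ is self-adjoint on $V_n$.

Let $v\in V_{n-1}$. By \eqref{eq:shift} and the first identity of \eqref{eq:W},
\begin{align*}
\Lambda W(yv)&=y(\Lambda+b)G(\Lambda)Wv+\Theta W(yv),\\
W\Lambda(yv)&=y\,G(\Lambda)W(\Lambda+b)v+\widehat G\,\Theta(yv).
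\end{align*}
The first terms agree by induction, and the second terms agree by \eqref{eq:W}. Thus $C=[\Lambda,W]$ vanishes on $yV_{n-1}$. It is skew-adjoint on $V_n$, so its image is orthogonal to $yV_{n-1}$ and lies in $F_n$. On the other hand $\Lambda F\subset yV$, and $W$ preserves $F$ and $yV$. This gives $CF_n\subset yV_{n-1}$. Therefore $C=0$ on $V_n$.
\end{proof}

\subsection{Constraints, rooting and duality}

\begin{theorem}\label{thm:constr}
For every weight $G$, with all the $q_m$ free, we have
\begin{align}
L_iZ&=0&&(i\ge1),\label{eq:constr}\\
t^m\,M_a^{(m)}Z&=t^a\,M^{(a)}_m(\qq)\,Z&&(a,m\ge1).\label{eq:dual}
\end{align}
Moreover $Z$ is the only solution of \eqref{eq:constr} in $F[\qq][[t]]$ which equals $1$ at $\pp=0$.
\end{theorem}

\begin{proof}
By homogeneity we may prove the two identities at $t=1$. Since $J_m\Omega=q_m\Omega$ for $m\ge1$, we have $\Lambda\Omega=\sum_mq_my^m\Omega$. Proposition~\ref{prop:W} gives
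\begin{equation}\label{eq:vector}
\Lambda Z=\Lambda W\Omega=W\Lambda\Omega=\sum_{m\ge1}q_mW(y^m\Omega)=\sum_{m\ge1}q_mX^mZ .
\end{equation}
The coefficient of $y^i$ is \eqref{eq:constr}.

Next, consider the operator $W_{am}:f\mapsto[y^a]W(y^mf)$ on $F$. It equals $\alpha M^{(m)}_a\widehat G$. As $W$ is self-adjoint, $W_{am}^\dagger=W_{ma}$. Hence
\[
\alpha M_a^{(m)}Z=W_{am}\Omega=W_{ma}(\qq)\,\Omega=\alpha M_m^{(a)}(\qq)\,Z .
\]

Finally, take two solutions which equal $1$ at $\pp=0$. The lowest coefficient in $t$ of their difference is killed by every $p_i^*$ and vanishes at $\pp=0$. It is therefore zero.
\end{proof}

\begin{corollary}\label{cor:root}
For every $k\ge1$ and all $a,m\ge1$,
\[
\alpha\,a\,\frac{\partial\ln Z}{\partial p_a}=\sum_{n\ge1}q_nH^{(a,n)},\qquad\qquad H^{(a,m)}(\pp,\qq)=H^{(m,a)}(\qq,\pp).
\]
\end{corollary}

\begin{proof}
Divide \eqref{eq:constr} and \eqref{eq:dual} by $Z$. Then use \eqref{eq:H} and the symmetry of $Z$ in $\pp$ and $\qq$.
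\end{proof}

The first identity says that marking a face is the same as rooting in it. This is the conjecture of Chapuy and Do\l\k{e}ga. For the second one, recall that duality exchanges the faces with the vertices of color $0$ and reverses the other colors, and that \eqref{eq:H} is symmetric in the $u_c$. So $H^{(a,m)}$ is unchanged if each rooted constellation is given the $b$-weight of its dual. After summation over $m$, this is La Croix's conjecture in the form given in \cite[Corollary 2]{BN}, where it is proved up to order three. We obtain it at all orders and for each value of $m$ separately.

\section{The algebra of constraints}\label{sec:alg}

\subsection{Two catalytic variables}

A product of two modes is naturally read in $F[y_1,y_2]$. Let $\sigma$ exchange $y_1$ and $y_2$. Let $\Lambda_1$ be the operator $\Lambda$ in the variable $y_1$, with $y_2$ treated as a constant, and let $\Lambda_2=\sigma\Lambda_1\sigma$. Define the $F$-linear operator
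\[
R(y_1^ay_2^c)=\sum_{s=0}^{c-1}y_1^s\,y_2^{a+c-s}.
\]
Three properties are read off this formula:
\begin{equation}\label{eq:R}
R\,F[y_1]=0,\qquad Ry_2=y_2(R+\sigma),\qquad (1-\sigma)Rh=(1-\sigma)h\quad\text{for }h\in F[y_2].
\end{equation}
For a parameter $\epsilon$, set
\[
\xi_1=\Lambda_1+\epsilon R,\quad \xi_2=\sigma\xi_1\sigma,\quad \eta=\xi_1+\epsilon\sigma,\quad X_1=y_1G(\xi_1),\quad X_2=y_2G(\xi_2).
\]
By \eqref{eq:R}, for $r=1,2$, the operators $\xi_r$ and $X_r$ act on $F[y_r]$ as $\Lambda$ and $X$, whatever the value of $\epsilon$. Also $\xi_1y_2=y_2\eta$.

The values of interest are $\epsilon=\alpha$ and $\epsilon=-1$, the two roots of $\epsilon^2=b\epsilon+\alpha$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hecke}
Let $\epsilon\in\{\alpha,-1\}$.
\begin{enumerate}
\item[(i)] The operators $\eta$ and $\xi_2$ commute.
\item[(ii)] The operators $\eta+\xi_2$ and $\eta\xi_2$ commute with $\sigma$.
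\item[(iii)] Their restrictions to $\{v:\sigma v=-v\}$ are the same for the two values of $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:X}
For $\epsilon\in\{\alpha,-1\}$,
\[
X_1X_2=X_2X_1=y_1y_2\,G(\eta)G(\xi_2),\qquad\qquad[\xi_1,X_2]=\epsilon X_2\sigma .
\]
\end{lemma}

\begin{proof}
The relation $\xi_1y_2=y_2\eta$ gives $X_1X_2=y_1y_2G(\eta)G(\xi_2)$. By Lemma~\ref{lem:hecke}(i), $G(\eta)G(\xi_2)$ is a polynomial in $\eta+\xi_2$ and $\eta\xi_2$. By (ii) it commutes with $\sigma$. Hence $X_1X_2=\sigma X_1X_2\sigma=X_2X_1$. Finally $\xi_1X_2=y_2\eta\,G(\xi_2)=X_2\eta$.
\end{proof}

\subsection{Commutators of the modes}

\begin{definition}\label{def:D}
For $i,j,l,m\ge1$, let $E^{(m)}_{ij,l}(\epsilon)$ be the operator on $F$ given by
\[
E^{(m)}_{ij,l}(\epsilon)f=[y_1^iy_2^j]\ \big(y_1\,G(\Lambda_1+\epsilon R)\big)^m\,y_2^lf .
\]
Put $\Delta^{(m)}_{ij,l}=E^{(m)}_{ji,l}-E^{(m)}_{ij,l}$. The \emph{structure operators} are
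\[
D^{(m)}_{ij,l}=\frac{\Delta^{(m)}_{ij,l}(\alpha)-\Delta^{(m)}_{ij,l}(0)}{\alpha}.
\]
\end{definition}

\begin{theorem}\label{thm:alg}
For every weight $G$ and all $i,j,m,n\ge1$,
\begin{align}
[p_i^*,M_j^{(m)}]-[p_j^*,M_i^{(m)}]&=\sum_{l\ge1}D^{(m)}_{ij,l}\,p_l^*,\label{eq:pM}\\
[M_i^{(m)},M_j^{(n)}]-[M_j^{(m)},M_i^{(n)}]&=\sum_{l\ge1}\Big(D^{(m)}_{ij,l}M^{(n)}_l+D^{(n)}_{ij,l}M^{(m)}_l\Big).\label{eq:MM}
\end{align}
Consequently the constraints close under commutation:
\begin{equation}\label{eq:LL}
[L_i,L_j]=\sum_{l\ge1}\Big(\sum_{m\ge1}q_mt^mD^{(m)}_{ij,l}\Big)L_l .
\end{equation}
\end{theorem}

The sums over $l$ are finite on each polynomial, at each order in $t$. The structure operators in \eqref{eq:LL} are divisible by $t$, which is the non-trivial form of closure required in \cite{Nad,BN}.

\begin{proof}
Take $\epsilon=\alpha$. We have $E^{(m)}_{ij,l}(0)=\alpha\,\delta_{jl}M_i^{(m)}$. So for any finite family $(f_l)_{l\ge1}$ in $F$, Definition~\ref{def:D} gives
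\begin{equation}\label{eq:star}
[y_1^iy_2^j]\,(1-\sigma)X_1^m\sum_ly_2^lf_l=\alpha\Big(M_i^{(m)}f_j-M_j^{(m)}f_i-\sum_lD^{(m)}_{ij,l}f_l\Big).
\end{equation}
Fix $f\in F$, so that $\sigma f=f$. Since $X_1$ and $X_2$ commute,
\[
(1-\sigma)\big(X_1^mX_2^n+X_1^nX_2^m\big)f=0 .
\]
Apply \eqref{eq:star} to the two terms, with $X_2^nf=\alpha\sum_ly_2^lM_l^{(n)}f$ and likewise for $X_2^mf$. The result is \eqref{eq:MM}.

Lemma~\ref{lem:X} also gives $[\xi_1,X_2^m]f=\alpha\sum_{r=1}^mX_2^rX_1^{m-r}f$. The sum of the terms with $r<m$ is symmetric, so
\[
(1-\sigma)\big(\xi_1X_2^m-X_2^m\xi_1\big)f=\alpha(1-\sigma)X_2^mf .
\]
Write $\xi_1X_2^mf=\Lambda_1X_2^mf+\alpha RX_2^mf$. By the last identity of \eqref{eq:R}, the term containing $R$ cancels the right-hand side. Moreover $X_2^m\xi_1f=\sigma X_1^m\xi_2f$. We are left with
\[
(1-\sigma)\big(\Lambda_1X_2^m+X_1^m\xi_2\big)f=0 .
\]
Here $\Lambda_1X_2^mf=\alpha^2\sum_{i,j}y_1^iy_2^j\,p_i^*M_j^{(m)}f$ and $\xi_2f=\alpha\sum_ly_2^lp_l^*f$. Applying \eqref{eq:star} gives \eqref{eq:pM}.

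Finally, expand $[L_i,L_j]$ in $\qq$. Its linear part is given by \eqref{eq:pM}. Its quadratic part is $\frac12\sum_{m,n}q_mq_nt^{m+n}$ times the left-hand side of \eqref{eq:MM}. Their sum is \eqref{eq:LL}.
\end{proof}

\subsection{Order of the structure operators}

If $\deg G=k$, Definition~\ref{def:D} involves products of up to $km-1$ currents. The second root $\epsilon=-1$ reveals a cancellation.

\begin{lemma}\label{lem:roots}
We have $\Delta^{(m)}_{ij,l}(\alpha)=\Delta^{(m)}_{ij,l}(-1)$.
\end{lemma}

\begin{proof}
The claim is polynomial in the $g_s$, so we may take them to be indeterminates. Then $G(\Lambda)$ is invertible on $V$, because its determinant on each $V_n$ is monic in $g_0$.

We show by induction on $m$ that, for $h\in F[y_2]$, the vector $(1-\sigma)X_1^mh$ is the same for the two roots. This is clear for $m=0$. For $m\ge1$, invertibility lets us write $h=h_0+X_2h'$, where $h_0\in F$ and $h'\in F[y_2]$ do not depend on $\epsilon$. By Lemma~\ref{lem:X},
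\[
(1-\sigma)X_1^mh=(1-\sigma)X_1^mh_0+y_1y_2\,G(\eta)G(\xi_2)\,(1-\sigma)X_1^{m-1}h' .
\]
The first term does not depend on $\epsilon$. The vector $(1-\sigma)X_1^{m-1}h'$ is antisymmetric, and it is the same for the two roots by induction. We conclude with Lemma~\ref{lem:hecke}(iii).
\end{proof}

Define the polynomials $\kappa_r\in\mathbb N[b]$ by
\[
\kappa_1=0,\quad\kappa_2=1,\quad\kappa_{r+2}=b\,\kappa_{r+1}+\alpha\,\kappa_r,\qquad\text{that is}\quad\kappa_r=\frac{\alpha^{r-1}+(-1)^r}{1+\alpha}.
\]

\begin{theorem}\label{thm:order}
Let $\deg G=k$ and $N=km$. Then
\begin{equation}\label{eq:kappa}
D^{(m)}_{ij,l}=\sum_{r=2}^{N}\kappa_r\,[\epsilon^r]\Big(E^{(m)}_{ji,l}(\epsilon)-E^{(m)}_{ij,l}(\epsilon)\Big).
\end{equation}
In particular $D^{(m)}_{ij,l}$ is a combination of products of at most $N-2$ currents, with coefficients in $\mathbb Z[b,g_0,\dots,g_k]$. This is optimal: if $N\ge2$, any family of differential operators which satisfies \eqref{eq:pM} contains one of order at least $N-2$.
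\end{theorem}

\begin{proof}
By Lemma~\ref{lem:roots}, $\Delta(\alpha)=\big(\Delta(\alpha)+\alpha\Delta(-1)\big)/(1+\alpha)$. Expanding in powers of $\epsilon$ gives \eqref{eq:kappa}. A word which contributes to $\epsilon^r$ contains $r$ letters $R$, hence at most $N-r$ letters $\Lambda_1$.

For optimality, put the modes in normal order, with the derivatives on the right. The monomials with $N$ currents come only from the leading term of $G$, and they can be computed as if the currents commuted. They correspond to paths which start at height $0$ and stay non-negative. Each of the $N$ currents $J_s$ is a step of height $s$, and an extra step $+1$ follows every $k$-th current.

Take $j=2N+m-3$. In $\alpha M_j^{(m)}$, the monomial $p_1J_2^{N-1}$ has coefficient $(N-1)g_k^m$, because the down step can be any current except the first. In $\alpha M_1^{(m)}$, the monomial $p_jJ_2^{N-1}$ has coefficient $g_k^m$, because height $j$ is reached only just before the last current. So the coefficient of $J_2^{N-1}$ in $\alpha\big([p_1^*,M_j^{(m)}]-[p_j^*,M_1^{(m)}]\big)$ is
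\[
(N-1-j)\,g_k^m=-(N+m-2)\,g_k^m\neq0 .
\]
The left-hand side of \eqref{eq:pM} thus has order at least $N-1$, which proves the claim.
\end{proof}

Suppose that $q_1,\dots,q_d$ are free and the other $q_m$ vanish. Then closure with scalar structure constants holds exactly when $kd\le2$. Indeed, such constants must vanish at $\qq=0$, and their part linear in $q_d$ must then satisfy \eqref{eq:pM} with $m=d$.

\subsection{Quadratic and cubic constellations}

Let us compare \eqref{eq:kappa} with the known cases, taking $m=1$. For $G=z^2$, the only word is $y_1R^2$. The coefficient of $y_1^iy_2^j$ in $y_1R^2y_2^l$ is $j\,\delta_{l,i+j-1}$. Hence $D^{(1)}_{ij,l}=(i-j)\delta_{l,i+j-1}$, which is the Virasoro algebra.

For $G=z^3$, write $x_+=\max(x,0)$. The coefficient of $y_1^iy_2^j$ in
\[
y_1\big(\Lambda_1R^2+R\Lambda_1R+R^2\Lambda_1+bR^3\big)y_2^l
\]
is
\[
\Big(j\,\ind{j\le l}+\big(\min(l,i+j-1)-i+1\big)_++\min(j,l)\,\ind{l<i+j-1}\Big)J_{i+j-1-l}+b\,j(2i+j-2)\,\delta_{l,i+j-1}.
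\]
For $i>j$, antisymmetrization gives
\[
D^{(1)}_{ij,l}=b(i-j)(i+j-2)\,\delta_{l,i+j-1}+J_{i+j-1-l}\times
\begin{cases}
0&l<j,\\ 2l-3j+1&j\le l<i,\\ 3(i-j)&i\le l\le i+j-1,\\ 2(i-j)&l\ge i+j.
\end{cases}
\]
This is the operator $D_{ij,l}(3)$ found in \cite{Nad,BN}.

\subsection{Expansion of the evolution operators}

Fix $m$ and let the $g_s$ be indeterminates. For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, with zero parts allowed, let $\cA^\lambda_i$ be the coefficient of $g_{\lambda_1}\cdots g_{\lambda_m}$ in $M^{(m)}_i$. As a route to closure, Conjectures 2 and 3 of \cite{Nad} ask for operators $D^\lambda_{ij,l}$ such that, for all $\lambda$ and $\mu$,
\begin{align}
[\cA^\lambda_i,\cA^\mu_j]-[\cA^\lambda_j,\cA^\mu_i]&=\sum_l\big(D^\lambda_{ij,l}\cA^\mu_l+D^\mu_{ij,l}\cA^\lambda_l\big),\label{eq:C1}\\
[p_i^*,\cA^\lambda_j]-[p_j^*,\cA^\lambda_i]&=\sum_lD^\lambda_{ij,l}\,p_l^*.\label{eq:C2}
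\end{align}
We have written them with the normalization and the indices of the cubic cases proved in \cite{Nad}. The printed statements differ by constant factors and by a shift of one index. This does not affect the counterexample below.

\begin{theorem}\label{thm:conj}
Let $D^\lambda_{ij,l}$ be the coefficient of $g_{\lambda_1}\cdots g_{\lambda_m}$ in $D^{(m)}_{ij,l}$. For every $m$, \eqref{eq:C2} holds, and \eqref{eq:C1} holds after summation over the pairs $(\lambda,\mu)$ with a given union $\lambda\cup\mu$. For $m=1$, \eqref{eq:C1} holds for each pair. For $m\ge2$, no choice of operators satisfies \eqref{eq:C1} and \eqref{eq:C2} for all pairs.
\end{theorem}

\begin{proof}
For the first claim, extract a monomial in the $g_s$ from \eqref{eq:pM}, and from \eqref{eq:MM} with $n=m$. Equation \eqref{eq:C1} is symmetric in $\lambda$ and $\mu$, and for $m=1$ the union determines the unordered pair. This proves the second claim.

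Let $m\ge2$ and $\lambda=\mu=(1,0,\dots,0)$. Then
\[
\alpha\cA^\lambda_i=\sum_{r=0}^{m-1}[y^i]\,y^{m-r}\Lambda y^r=\min(i,m)\,J_{i-m}+b\binom m2\delta_{i,m}.
\]
Suppose that \eqref{eq:C1} and \eqref{eq:C2} hold for some operators $D^\lambda_{ij,l}$. The left-hand side of \eqref{eq:C2} is a scalar, and the right-hand side kills the constant $1$. Hence $\sum_lD^\lambda_{ij,l}\,p^*_l=0$. Now
\[
\alpha\cA^\lambda_l\cdot1=p_l^*\phi\quad\text{for all }l\ge1,\qquad\text{where}\quad\phi=\frac12\sum_{r=1}^{m-1}p_rp_{m-r}+\frac{b(m-1)}2\,p_m .
\]
So the right-hand side of \eqref{eq:C1} kills $1$. This contradicts $[\cA^\lambda_{m+1},\cA^\lambda_{m-1}]=m(m-1)/\alpha$.
\end{proof}

\section{Formal and rational weights}\label{sec:weights}

Let $G=\sum_{s\ge0}g_sz^s$ be a series with indeterminate coefficients. A monomial in the $g_s$ involves finitely many of them, so Theorems~\ref{thm:constr} and \ref{thm:alg} hold coefficient by coefficient. This covers all the weighted double $b$-Hurwitz numbers of \cite{CD}, including those of weight $e^{\hbar z}$.

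Now let $G=G_+/G_-$, where $G_+$ is a polynomial and $G_-=\prod_c(v_c-z)$ with indeterminates $v_c$. The operators $\Lambda$ and $\xi_1$ preserve the homogeneous components, which have finite dimension. Hence $G(\Lambda)$ and $G(\xi_1)$ are well defined, with entries rational in the $v_c$. Both theorems hold again, as we see by expanding in the $1/v_c$.

In two cases the denominators can be cleared, leaving equations of bounded order. Let $Y_-$ be the operator which kills $F$ and satisfies $Y_-y=1$. Put $Y=G_-(\Lambda)Y_-$, so that $YX=G_+(\Lambda)$.

\begin{corollary}\label{cor:rat}
\begin{enumerate}
\item[(i)] If $q_m=\delta_{m,1}$, the constraints are equivalent to $Y\Lambda Z=t\,G_+(\Lambda)Z$.
\item[(ii)] Let $G_+=1$ and $q_m=0$ for $m>d$. Put $w_r=Y^r\Lambda Z-\sum_{m=1}^rq_mt^mY^{r-m}Z$. The constraints are equivalent to $w_d=0$ together with $[y^0]w_r=0$ for $1\le r<d$.
\end{enumerate}
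\end{corollary}

\begin{proof}
The constraints say that $w=\Lambda Z-\sum_mq_mt^mX^mZ$ vanishes. This vector has no term in $y^0$, and $Y$ is injective on $yV$. In case (i), the equation is $Yw=0$. In case (ii) we have $YX=1$, so $Y^rw=w_r-\sum_{m>r}q_mt^mX^{m-r}Z$. The conditions therefore read $Y^dw=0$ and $[y^0]Y^rw=0$ for $r<d$. By descending induction on $r$, they are equivalent to $w=0$.
\end{proof}

Part (i) is \cite[Theorem A]{CDO}, obtained here without $\mathcal W$-algebras. Part (ii) includes the double monotone $b$-Hurwitz numbers.

\section{Conclusion}\label{sec:concl}

\subsection*{Analysis of the results}

The constraints and their closure hold in every model, and the structure operators in a model of order $N\ge2$ have order $N-2$. This accounts for the structure constants of the quadratic models and for the linear structure operators of the cubic ones. Theorem~\ref{thm:alg} also answers, for all $b$, the question raised in the conclusion of \cite{Nad} of determining the algebra of constraints of constellations.

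\subsection*{Comments on the method}

In \cite{BCD,Nad,BN}, the constraints are deduced from their closure. Here the two statements have independent proofs, and both build on earlier ideas.

The operator $\Lambda$ is the Lax operator of Nazarov and Sklyanin \cite{NS}, which was already applied to this problem in \cite{CDO}. Mickler and Moll \cite{MM} used its self-adjointness to decompose $V$ into the $\Lambda$-cyclic spaces generated by the $P_\lambda$. By Proposition~\ref{prop:W}, $W$ acts on each of these spaces as a scalar. A lift of the Laplace--Beltrami operator to $V$, and computations with a second catalytic variable, already occur in \cite{CD}.

The operators $\xi_1,\xi_2$ are modelled on trigonometric Dunkl operators, in the spirit of the Dunkl operators at infinity of \cite{SV}. Lemma~\ref{lem:hecke}(i) gives an action of the degenerate affine Hecke algebra of rank two. The commutation of $X_1$ and $X_2$ is the analogue of that of the cyclotomic Dunkl operators of \cite{BEF}. For related constructions in finitely many variables, see \cite{MOP,Liu}.

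\subsection*{Open questions}

For rational weights our constraints are exact, but we have bounded their order only for polynomial $G$ and in the cases of Corollary~\ref{cor:rat}.

\begin{question}
For a general rational weight and finitely many non-zero $q_m$, is $Z$ determined by differential equations in $\pp$ of bounded order?
\end{question}

\begin{question}
Is there a bijective proof of the duality in Corollary~\ref{cor:root}?
\end{question}

\appendix
\section{Computation of the commutator $[\eta,\xi_2]$}\label{app}

We prove Lemma~\ref{lem:hecke}. Put $\bar R=R+\sigma$ and $R'=\sigma R\sigma$, so that $\eta=\Lambda_1+\epsilon\bar R$ and $\xi_2=\Lambda_2+\epsilon R'$.

The \emph{entry} of an operator $A$ is the operator $f\mapsto[y_1^iy_2^j]A(y_1^ay_2^cf)$ on $F$, where $i,j,a,c\ge0$. Write $\nu=i+j-a-c$ and $\delta=\delta_{\nu,0}$. The entries of $\bar R$ and $R'$ are
\[
\bar R:\ \ \delta\,\ind{i\le c}=\delta\,\ind{j\ge a},\qquad\qquad R':\ \ \delta\,\ind{i>c}=\delta\,\ind{j<a}.
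\]
The entries of the products we need are
\begin{align*}
\Lambda_1R'&:\ \ \ind{j<a}\,(J_\nu+bi\,\delta),& R'\Lambda_1&:\ \ \ind{i>c}\,(J_\nu+ba\,\delta),\\
\bar R\Lambda_2&:\ \ \ind{j\ge a}\,(J_\nu+bc\,\delta),& \Lambda_2\bar R&:\ \ \ind{i\le c}\,(J_\nu+bj\,\delta),\\
\bar RR'&:\ \ (a-i)_+\,\delta,& R'\bar R&:\ \ (i-a)_+\,\delta .
\end{align*}
In the first two rows, at most one intermediate monomial contributes. In the last row we count the intermediate exponents $c'$ of $y_2$, which satisfy $i\le c'<a$ and $a\le c'<i$ respectively.

\medskip\noindent\emph{Proof of (i).}
The entry of $[\Lambda_1,\Lambda_2]$ is $[J_{i-a},J_{j-c}]=\alpha(i-a)\delta$. In $[\Lambda_1,R']+[\bar R,\Lambda_2]$, the current $J_\nu$ has coefficient
\[
\ind{j<a}+\ind{j\ge a}-\ind{i>c}-\ind{i\le c}=0 .
\]
When $\nu=0$ we have $c-j=i-a$, so the remaining terms add up to $b(i-a)\delta$. Finally $[\bar R,R']$ has entry $-(i-a)\delta$. The entry of $[\eta,\xi_2]$ is therefore
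\[
(\alpha+b\epsilon-\epsilon^2)(i-a)\,\delta=0 .
\]

\medskip\noindent\emph{Proof of (ii).}
The sum $\eta+\xi_2=\xi_1+\xi_2+\epsilon\sigma$ commutes with $\sigma$. For the product, $\sigma\xi_1=\xi_2\sigma$ and (i) give
\[
\sigma\eta\xi_2\sigma=(\xi_2+\epsilon\sigma)\xi_1=\xi_2(\xi_1+\epsilon\sigma)=\xi_2\eta=\eta\xi_2 .
\]

\medskip\noindent\emph{Proof of (iii).}
Using $\epsilon^2=b\epsilon+\alpha$, we write
\begin{align*}
\eta+\xi_2&=\Lambda_1+\Lambda_2+\epsilon\,(\bar R+R'),\\
\eta\xi_2&=\Lambda_1\Lambda_2+\alpha\bar RR'+\epsilon\,(\Lambda_1R'+\bar R\Lambda_2+b\bar RR').
\end{align*}
The two operators which multiply $\epsilon$ have entries
\[
\delta\qquad\text{and}\qquad J_\nu+b\,\delta\,\big(c+(i-c)_++(j-c)_+\big).
\]
Both are symmetric in $i$ and $j$, so these two operators are killed on the left by $1-\sigma$. Let $A$ be $\eta+\xi_2$ or $\eta\xi_2$. Then $(1-\sigma)A$ is the same for the two roots. If $\sigma v=-v$, then (ii) gives $Av=\frac12(1-\sigma)Av$, which completes the proof. \qed

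\end{document}
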